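\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage[hidelinks]{hyperref}

\newcommand{\MMS}{\mathsf{MMS}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Online MMS Allocations: Impossibility after Two Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods arrive one at a time and must be divided among $n$ additive agents whose total values are known. Zhou, Bai and Wu proved that for $n\geq 3$, no deterministic algorithm guarantees every agent a positive fraction of her maximin share (MMS). We give a short proof that covers all $n\geq 3$ at once. The adversary releases two small items, and then divides the remaining value equally among either $n-2$ or $n-1$ large items. It uses at most $n+1$ items and two distinct valuation functions, and neither number can be reduced. We also give shorter proofs of two of their results for two agents: the upper bound of $1/2$ for goods, and the existence of a $\sqrt{2}$-competitive algorithm for chores.
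\end{abstract}

\section{Introduction}

Many allocation decisions have to be made before the full supply is known. A food bank, for instance, must pass on today's donations without seeing tomorrow's, although its records may predict the total for the month. It is natural to ask whether knowing such totals is enough to treat the recipients fairly.

A standard benchmark for indivisible items is the maximin share (MMS) of Budish~\cite{Budish}. If all agents have the same valuation, approximating the MMS for goods with a known total is the semi-online machine covering problem. Its optimal competitive ratio is $2/3$ for two machines~\cite{KKST} and $1/(n-1)$ for $n\geq 3$ machines~\cite{TW}. Zhou, Bai and Wu~\cite{ZBW} showed that once the valuations may differ, the optimal ratio falls to $0$ for every $n\geq 3$.

Their proof forces the decisions of the algorithm one after another, with a different continuation to punish each deviation. This leads to five cases for $n=3$, and to a second construction with five more cases for $n\geq 4$ \cite[Theorem~3.1 and Appendix~B]{ZBW}.

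\subsection{Our Results}

We prove this theorem in full with one construction and two cases (Theorem~\ref{thm:main}). Two small items are enough to trap the algorithm. If one agent takes both, the adversary ends the input at $n$ items in total, and someone gets nothing. If they go to different agents, then \emph{every} agent holds a negligible part of her value for the pair, and $n-1$ large items cannot compensate $n$ agents. The proof uses no auxiliary result. Table~\ref{tab:compare} compares it with the original.

\begin{table}[htb]
\centering
\caption{The hard instances for goods with at least three agents.}
\label{tab:compare}
\begin{tabular}{|l||c|c|c|}
\hline
 & \cite{ZBW}, $n=3$ & \cite{ZBW}, $n\geq 4$ & This paper, $n\geq 3$ \\ \hline\hline
Cases & $5$ & $5$ & $2$ \\ \hline
Decisions the adversary observes & $4$ & $n+1$ & $2$ \\ \hline
Items & $6$ & $n+3$ & $n+1$ (optimal) \\ \hline
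Distinct valuation functions & $3$ & $n$ & $2$ (optimal) \\ \hline
\end{tabular}
\end{table}

We also shorten two other proofs of~\cite{ZBW}, neither of which is needed for Theorem~\ref{thm:main}. For goods and two agents, we obtain the upper bound of $1/2$ from a single stopping rule (Theorem~\ref{thm:two}). For chores and two agents, we give a different $\sqrt{2}$-competitive algorithm with a direct analysis (Theorem~\ref{thm:chores}).

\subsection{Other Related Works}

The ingredients of our construction have precedents. The first two items are those that Zhou et al.\ use for two agents \emph{without} normalization \cite[Theorem~A.1]{ZBW}, rescaled and with the second agent copied $n-1$ times. Leaving fewer items than unsatisfied agents is familiar from machine covering and is explicit in \cite[Observation~B.2]{ZBW}. Choo et al.~\cite{Choo} use similar counting when the maximum item values are known in place of the totals. Our point is that this counting already applies after the second item, for every $n\geq 3$, so that no later decision has to be forced.

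Under normalization, Neoh, Peters and Teh~\cite{NPT} rule out any positive approximation of envy-freeness up to one good for $n\geq 3$. Chen and Tan~\cite{CT} study competitive ratios for many fairness notions, including MMS, with and without normalization. Our detailed comparison is with~\cite{ZBW}; we have not examined the hard instances of those two papers. When the MMS values themselves are announced, Berlin, Eden and Feldman~\cite{BEF} and Chen and Zhu~\cite{CZ} show that the optimal ratio for goods is $(1+o(1))/\ln n$.

\section{Preliminaries}

Let $N=\{1,\ldots,n\}$ be the agents and $M$ the items. For goods, agent $i$ has a nonnegative additive valuation $v_i$, \emph{normalized} so that $v_i(M)=n$. For chores, she has a nonnegative additive cost function $c_i$ with $c_i(M)=n$. An allocation $(X_1,\ldots,X_n)$ is a partition of $M$ into $n$ possibly empty bundles, where $X_i$ goes to agent $i$. We write $\Pi(M)$ for the set of all such partitions.

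\begin{definition}[MMS for Goods]
The maximin share of agent $i$ is $\MMS_i=\max_{Y\in\Pi(M)}\min_j v_i(Y_j)$. An allocation is $\gamma$-MMS if $v_i(X_i)\geq\gamma\cdot\MMS_i$ for every $i$.
\end{definition}

\begin{definition}[MMS for Chores]
The maximin share of agent $i$ is $\MMS_i=\min_{Y\in\Pi(M)}\max_j c_i(Y_j)$. An allocation is $\gamma$-MMS if $c_i(X_i)\leq\gamma\cdot\MMS_i$ for every $i$.
\end{definition}

\paragraph{Online Setting.}
The model is that of~\cite{ZBW}. An algorithm knows $n$ and the normalization. When an item arrives, it sees every agent's value or cost for that item and must assign it permanently. It is \emph{$\gamma$-competitive} if its final allocation is $\gamma$-MMS on every instance. Algorithms are deterministic, so we may choose each item of a hard instance after seeing how the earlier ones were assigned.

\section{Allocation of Goods}

We first prove the main theorem and then turn to two agents.

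\subsection{Upper Bound for Three or More Agents}

\begin{theorem}[Zhou, Bai and Wu]\label{thm:main}
For every $n\geq 3$ and $\gamma>0$, no online algorithm for goods with normalized valuations is $\gamma$-competitive.
\end{theorem}

\begin{proof}
Fix an algorithm and let $0<\epsilon<\min\{\gamma,1/2\}$. The first item $e_1$ is worth $\epsilon^2$ to everyone. Call its recipient agent $1$. The second item $e_2$ is worth $\epsilon$ to agent $1$ and $\epsilon^3$ to everyone else. Write $s_i=v_i(e_1)+v_i(e_2)<1$.

The input ends with $k$ \emph{large} items, each worth $(n-s_i)/k$ to agent $i$, where $k\in\{n-2,n-1\}$ is chosen below (see Table~\ref{tab:main}). Since $n\geq 3$, we have $k\geq 1$. Thus $v_i(M)=n$, and every large item is worth more than $1$ to every agent.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c}
 & $e_1$ & $e_2$ & each of the $k$ large items \\ \hline
agent $1$ & $\boxed{\epsilon^2}$ & $\epsilon$ & $(n-s_1)/k$ \\ \hline
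agent $i\neq 1$ & $\epsilon^2$ & $\epsilon^3$ & $(n-s_i)/k$
\end{tabular}
\caption{The hard instance for all $n\geq 3$. The box marks the recipient of $e_1$.}
\label{tab:main}
\end{table}

\emph{If agent $1$ receives $e_2$, take $k=n-2$.} There are $n$ items, all of positive value to everyone, so every maximin share is positive. Agent $1$ holds at least two of them, so some agent receives nothing.

\emph{Otherwise, take $k=n-1$.} Some agent $i$ receives no large item. The partition into $\{e_1,e_2\}$ and the $n-1$ large singletons shows that $\MMS_i\geq s_i$. If $i=1$, she holds only $e_1$, which she values at $\epsilon\cdot v_1(e_2)$. If $i\neq 1$, she holds at most $e_2$, which she values at $\epsilon\cdot v_i(e_1)$. Hence $v_i(X_i)\leq\epsilon s_i<\gamma\cdot\MMS_i$.

In both cases the allocation is not $\gamma$-MMS.
\end{proof}

The theorem remains true if the algorithm is also told the number of items: announce $n+1$, and append a worthless item in the first case.

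The construction has $v_2=\cdots=v_n$. Two distinct valuations are necessary, because identical valuations admit a $1/(n-1)$-competitive algorithm~\cite{TW}. The number of items is also as small as possible.

\begin{observation}
There is an online algorithm that returns a $1$-MMS allocation on every instance with at most $n$ goods.
\end{observation}

\begin{proof}
Give each item to an agent who values it positively and whose bundle is still worth $0$ to her. If there is no such agent, assign it arbitrarily. Suppose $\MMS_i>0$. Then there are exactly $n$ items, and each is worth at least $\MMS_i$ to agent $i$. Had she received none, she would have been eligible for all of them, and the rule would have given them to $n$ distinct other agents. This is impossible.
\end{proof}

\subsection{Two Agents}

For $n=2$, Zhou et al.\ give a $1/2$-competitive algorithm and a matching upper bound \cite[Theorems~3.2 and~3.3]{ZBW}. We keep their idea of letting the two valuations grow at slightly different exponential rates. Specifying the values of prefixes lets us dispense with their invariant, inductions and summations.

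\begin{theorem}[Zhou, Bai and Wu]\label{thm:two}
For $n=2$ and $\gamma\in(1/2,1]$, no online algorithm for goods with normalized valuations is $\gamma$-competitive.
\end{theorem}

\begin{proof}
Choose $q\in(1/\gamma,2)$ and an integer $k\geq 1$ with $q^{k+1}\leq 2^k$. Define items $e_0,\ldots,e_{k+1}$ through the values of the prefixes $P_j=\{e_0,\ldots,e_j\}$:
\[
v_1(P_j)=q^j/2^k,\qquad v_2(P_j)=\min\{2^j/2^k,\ 3/2\}.
\]
Both sequences are increasing, and $v_1(P_j)\leq 1$ throughout. The agents agree on the value of $e_0$, so we may call its recipient agent $1$. Release the items in order until agent $2$ receives one or the list is exhausted. Let $e_j$ be the last one released, so $j\geq 1$ and agent $1$ holds all of $P_{j-1}$. Finish with an item $f$ of value $v_i(f)=2-v_i(P_j)$.

Suppose agent $2$ receives both $e_j$ and $f$. The partition $(P_j,\{f\})$ gives $\MMS_1\geq v_1(P_j)$, and so $v_1(X_1)=v_1(P_j)/q<\gamma\cdot\MMS_1$.

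Otherwise, agent $2$ receives at most one item. If $j\leq k$, that item is $e_j$, and the same partition gives $\MMS_2\geq v_2(P_j)=2v_2(e_j)$. If $j=k+1$, then $v_2(e_j)=v_2(f)=1/2$, and the partition $(P_k,\{e_j,f\})$ gives $\MMS_2\geq 1$. Either way, $v_2(X_2)\leq\MMS_2/2<\gamma\cdot\MMS_2$.
\end{proof}

\section{Allocation of Chores}

We now allocate chores to two agents. In every partition some bundle costs agent $i$ at least the average $1$, and every item lies in some bundle. Hence $\MMS_i\geq\max\{1,c_i(e)\}$ for every item $e$.

The algorithm of \cite[Theorem~4.2]{ZBW} compares $c_1(e)$ with $\sqrt{2}\,c_2(e)$, and overrides this comparison whenever an agent would exceed her cost limit. Most of its analysis concerns the interaction between these overrides. We keep the comparison, but stop as soon as one agent can afford everything that remains.

\paragraph{Algorithm for Two Agents.}
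Let $t=2-\sqrt{2}$. In the first phase, give the arriving item $e$ to agent $1$ if
\[
c_1(e)<\min\{t,\ \sqrt{2}\,c_2(e)\},
\]
and to agent $2$ otherwise. The phase ends as soon as $c_i(X_j)\geq t$ for some $i\neq j$. All later items then go to agent $i$.

\begin{theorem}\label{thm:chores}
For two agents with normalized costs, this algorithm is $\sqrt{2}$-competitive and takes constant time per item.
\end{theorem}

\begin{proof}
The running time is immediate. As long as $c_1(X_2)<t$ and $c_2(X_1)<t$, every $e\in X_2$ has $c_1(e)<t$, and therefore $c_1(e)\geq\sqrt{2}\,c_2(e)$ by the rule. Every $e\in X_1$ has $c_1(e)<\sqrt{2}\,c_2(e)$. Summing gives
\[
c_1(X_1)\leq\sqrt{2}\,c_2(X_1)<2\sqrt{2}-2,
\qquad
c_2(X_2)\leq c_1(X_2)/\sqrt{2}<\sqrt{2}-1.
\]
If the first phase never ends, these bounds suffice. Otherwise, let $e$ be the item that ends it, $j$ its recipient, and $i$ the other agent. Agent $i$ finishes with cost $2-c_i(X_j)\leq 2-t=\sqrt{2}\leq\sqrt{2}\cdot\MMS_i$.

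Agent $j$ receives nothing after $e$, and the displayed bounds hold just before $e$ is assigned. If $j=1$, then $c_1(e)<t$, so her final cost is below $2\sqrt{2}-2+t=\sqrt{2}\leq\sqrt{2}\cdot\MMS_1$. If $j=2$, her final cost is below $\sqrt{2}-1+c_2(e)\leq\sqrt{2}\cdot\MMS_2$.
\end{proof}

\section{Conclusion and Open Problems}

With three or more agents and known totals, an online algorithm for goods can be defeated on the basis of its first two decisions. The proof also shows why two agents are different. To punish the algorithm for giving both small items to one agent, the adversary must place all the remaining value on $n-2$ items, which is possible exactly when $n\geq 3$.

For chores, our argument does not narrow the gap between the bounds $15/11$ and $\sqrt{2}$ that~\cite{ZBW} proves for two agents. It would be interesting to know whether an equally small construction or algorithm determines the optimal ratio.

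\end{document}
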